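\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\fg{\mathfrak{g}}
\newcommand\ft{\mathfrak{t}}
\newcommand\fS{\mathfrak{S}}
\newcommand\sC{\mathcal{C}}
\newcommand\sG{\mathcal{G}}
\newcommand\sU{\mathcal{U}}
\newcommand\bG{\mathbf{G}}
\newcommand\bZ{\mathbf{Z}}
\newcommand\bx{\mathbf{x}}
\newcommand\bFr{\mathbf{Fr}}
\newcommand\bGl{\mathbf{Gl}}
\newcommand\bga{\boldsymbol{\gamma}}
\newcommand\bchi{\boldsymbol{\chi}}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\cov{\nabla}
\newcommand\nA[1]{\|#1\|_{L^2_{1,A}}}
\DeclareMathOperator{\PU}{PU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sym}{Sym}
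\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Gluing $\PU(2)$ monopoles]
{A short proof of the existence of gluing and obstruction maps for $\PU(2)$ monopoles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feehan and Leness constructed gluing maps and obstruction sections near the
lower levels of the Uhlenbeck compactification of the moduli space of
$\PU(2)$ monopoles. We give a short proof of their theorem. It allows
reducible background pairs, colliding gluing points, and instantons ranging
over their entire moduli spaces. The uniform bound for the right inverse of the
linearization is reduced to scalar inequalities, and the rank of the
obstruction bundle is found by weak convergence and the index theorem. No
boundary value problem and no spinor on the four-sphere is needed.
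\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In the approach of Pidstrigach and Tyurin \cite{PT} to Witten's conjecture
\cite{Witten}, the moduli space of $\PU(2)$ monopoles serves as a cobordism
between links of Donaldson and Seiberg--Witten moduli spaces. Some of the
latter lie in lower levels of the Uhlenbeck compactification, where their
links are studied by gluing. Feehan and Leness constructed the gluing maps in
\cite{FL3}, and their computations in \cite{FLLevelOne}, \cite{FLMemoir} start
from these maps. Our aim is to give a short proof of the main theorem of
\cite{FL3}. We solve the same equation with the same ansatz, but we quote no
estimate from that article or from the articles \cite{FeehanSlice},
\cite{FeehanKato}, \cite{FLKM1} on which it rests.

\subsection{Statement of results}
Let $(X,g)$ be a closed, connected, oriented Riemannian four-manifold with a
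spin$^c$ structure $(\rho,W^+,W^-)$, and let $E$ be a Hermitian bundle of rank
two over $X$. For an integer $\ell\ge1$, let $E_\ell$ be the bundle with
$\det E_\ell=\det E$ and $c_2(E_\ell)=c_2(E)-\ell$. Write
$\ft=(\rho,W^+,W^-,E)$ and $\ft_\ell=(\rho,W^+,W^-,E_\ell)$.

The remaining definitions are given in full in \S\ref{sec:prelim} and
\S\ref{sec:splice}. In brief, $\sC(\ft)$ is the space of pairs $c=(A,\Phi)$
modulo gauge, and $M(\ft)$ is the zero set of the monopole map $\fS$. The
superscripts $*$ and $0$ mean that $A$ is irreducible and that
$\Phi\not\equiv0$. Let $L_c$ be the linearization of $\fS$ at $c$ and put
$\Delta_c=L_cL_c^*$. Let $\Pi_{c,\mu}$ be the $L^2$-orthogonal projection onto
the eigenspaces of $\Delta_c$ with eigenvalue less than $\mu$, let $N(c,\mu)$
be its real rank, and put $\Pi_{c,\mu}^\perp=1-\Pi_{c,\mu}$. Background pairs
are taken from the thickened moduli space
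\[
M(\ft_\ell,\mu)=\{[c_0]\in\sC(\ft_\ell):\Pi_{c_0,\mu}^\perp\fS(c_0)=0\}.
\]
The size of $\fS$ is measured by the norm $\|\cdot\|_Y$ of \eqref{eq:Y}.

\begin{thm}\label{thm:main}
Let $\Sigma\subset\Sym^\ell(X)$ be a smooth stratum and let $\mu>0$. Let $\sU$
be an open, $S^1$-invariant subset of $M(\ft_\ell,\mu)\cap\sC^0(\ft_\ell)$
with compact closure $\bar\sU$ in $\sC(\ft_\ell)$, and suppose that $\mu$ is
not an eigenvalue of $\Delta_{c_0}$ for any $[c_0]\in\bar\sU$. Put
$\sU_\eps=\{[c_0]\in\sU:\|\fS(c_0)\|_Y<\eps\}$. For all sufficiently small
$\eps,\la_0>0$ the following objects exist.
\begin{itemize}
\item A compact Lie group $\bG(\Sigma)$, a smooth $S^1$-equivariant principal
$\bG(\Sigma)$-bundle $\bFr\to\sU_\eps\times\Sigma$, a $\bG(\Sigma)$-space
$\bZ(\Sigma,\la_0)$ independent of $X$, and the associated bundle of gluing data
\[
\bGl=\bFr\times_{\bG(\Sigma)}\bZ(\Sigma,\la_0)\to\sU_\eps\times\Sigma.
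\]
A point $z$ of the open subset $\bGl^+$ defined by \eqref{eq:sep} determines a
spliced pair $c=(A,\Phi)$, with background $c_0$ and largest scale $\la<\la_0$.
\item A smooth $S^1$-equivariant map $\bga:\bGl^+\to\sC^{*,0}(\ft)$,
$\bga(z)=[c+b]$, where $b$ solves the extended monopole equation
\begin{equation}\label{eq:ext}
\Pi_{c,\mu}^\perp\fS(c+b)=0,\qquad b=L_c^*u,\qquad \Pi_{c,\mu}u=0,
\end{equation}
and $\nA{b}\le C(\|\fS(c_0)\|_Y+\la^{1/3})$ with $C$ independent of $z$.
\item A smooth $S^1$-equivariant vector bundle $\Xi\to\bGl^+$, with fiber
$\Ran\Pi_{c,\mu}$ and real rank $2\ell+N(c_0,\mu)$, and a smooth
$S^1$-equivariant section $\bchi(z)=\fS(c+b)$ of $\Xi$.
\end{itemize}
They satisfy $\bga(\bchi^{-1}(0))\subset M^{*,0}(\ft)$.
\end{thm}

\begin{rmk}\label{rmk:compare}
Theorem \ref{thm:main} contains \cite[Theorem 1.1]{FL3}. The two statements
correspond as follows.
\begin{enumerate}
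\item The target of $\bga$ is called $M^{*,0}(\ft,\mu)$ in \cite{FL3}. The
extended equation solved there is \eqref{eq:ext}, with the projection taken at
the spliced pair; see \cite[\S\S9.1, 9.2]{FL3}. As in \cite[\S9.6]{FL3}, the
domain is $\bGl^+$. One gets a map on all of $\bGl$ by first multiplying the
scales by a small positive function on $\Sigma$.
\item For generic parameters, $N(c_0,\mu)$ is the codimension of
$M^{*,0}(\ft_\ell)$ in $M(\ft_\ell,\mu)$; see \S\ref{subsec:background}. The
statement in \cite{FL3} prints $\ft$ for $\ft_\ell$ here, but the count in
\cite[Theorem 8.3]{FL3} refers to the background.
\item The tubular neighborhood condition of \cite[\S9.6]{FL3} excludes
eigenvalues in $[\mu/2,\mu]$ over $\sU$. Our hypothesis then holds with
$3\mu/4$ in place of $\mu$. This replacement changes neither $\sU$ nor
$N(c_0,\mu)$, and it can only strengthen the equation
$\Pi_{c,\mu}^\perp\fS(c+b)=0$.
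\item The condition $\sU\subset\sC^0(\ft_\ell)$ is forced by the conclusion:
gluing data over a zero-section pair are fixed by $S^1$, and no point of
$\sC^{*,0}(\ft)$ is. We allow zero-section pairs in $\bar\sU$ and reducible
pairs in $\sU$.
\item The hypotheses in \cite{FL3} on $b^+(X)$, on $c_1(E)$, and on the size
of $\ell$ are not needed.
\end{enumerate}
\end{rmk}

\subsection{The technical difficulties and how they are avoided}
Write $u=(v,\psi)$ and $b=(a,\phi)$ in \eqref{eq:ext}. The Bochner formulas
for the self-dual form $v$ and the positive spinor $\phi$ contain only
$F_A^+$, which does not concentrate. Those for the one-form $a$ and the negative
spinor $\psi$ contain $F_A^-$, which does. This causes three problems.

\begin{prob}
Estimate $\psi$ on the support of $\Phi$, uniformly in the gluing data.
\end{prob}

Feehan and Leness bound $\cov_A\psi$ there in $L^q$, $q>2$. They use a
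Dirichlet problem for the Dirac Laplacian on degenerating annuli
\cite[\S7]{FL3} and the decay theorem of \cite{FeehanKato}. We observe that
$\psi$ enters the equation for $v$ in divergence form, so its derivative can be
moved onto a scalar Green's function. An $L^8$ bound for $\psi$ itself is then
enough, and one fixed parametrix on $X$ supplies it (Lemma \ref{lem:psi}).

\begin{prob}
Estimate $a$ in $L^2_{1,A}$, uniformly over the noncompact moduli spaces of
instantons.
\end{prob}

In \cite{FL3} this rests on second-derivative estimates from
\cite{FeehanSlice}. We use instead that $|F_A|\le C(1+f^2)$ for a function $f$
bounded in $L^2_1$. The curvature term in the Bochner formula for $a$ is then
controlled by a scalar inequality (Lemma \ref{lem:form}). The same function
$f$ controls the splicing error.

\begin{prob}
Count the eigenvalues of $\Delta_c$ below $\mu$.
\end{prob}

In \cite[\S8]{FL3} eigenvectors are transplanted in both directions between $X$
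and four-spheres with varying metrics. We show that the number of eigenvectors
lost in a weak limit does not depend on $\Phi$. When $\Phi=0$, that number is
the drop in the index of the Dirac operator.

\subsection{Outline}
Notation is fixed in \S\ref{sec:prelim} and splicing is described in
\S\ref{sec:splice}. We estimate spliced pairs in \S\ref{sec:approx}, bound the
right inverse in \S\ref{sec:global}, and count eigenvalues in
\S\ref{sec:eigen}. In \S\ref{sec:exist} we solve \eqref{eq:ext} and show that
the solution is irreducible with nonzero spinor, a point that \cite{FL3}
leaves to a sequel. Besides the foundations of gauge theory and standard linear
analysis, we use the index theorem and Uhlenbeck's small-energy estimate.

\subsection{Related articles and sources}
The gluing data, the splicing map with its radius $\la^{1/3}$, and the plan of
estimating $\psi$ only on the support of $\Phi$ are due to Feehan and Leness
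\cite{FL3}. They also pass from $D_A^*D_A$ to $D_AD_A^*$ by means of the index
\cite[\S8.1]{FL3}. The extended equation, the norm $\|\cdot\|_\sharp$, and the
Green's function estimate for $v$ in the absence of spinors come from Taubes
\cite{TauIndef}, \cite{TauStable}; see the accounts in \cite{DonApprox},
\cite{FeehanSlice}.

The differential inequality for $|F|^{1/2}$ in Lemma \ref{lem:instanton} is
known from work on decay estimates \cite{Rade}, and it underlies the gap
theorem of Gursky, Kelleher, and Streets \cite{GKS}. Lemma \ref{lem:form} is
the familiar form bound for potentials of Kato type; compare \cite{Simon}. The
rate $\la r^{-3}$ behind Lemma \ref{lem:psi} is the one that Feehan
\cite{FeehanKato} proved for harmonic spinors by the maximum principle. Strong
resolvent convergence under perturbations on sets of small capacity is a
standard device, used for example in \cite{RauchTaylor}.

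We know of no proof of Theorem \ref{thm:main} other than that in \cite{FL3}.
The later method of \cite{FLCorners} treats anti-self-dual connections with
one bubble, near a fixed instanton. Injectivity, surjectivity, and Uhlenbeck
continuity of $\bga$, which are needed in \cite{FLMemoir}, are not part of
\cite[Theorem 1.1]{FL3} and are not considered here.

\section{Preliminaries}\label{sec:prelim}
We recall the equations, following \cite[\S2]{FL1}, and then introduce our
norms and the family of background pairs.

\subsection{PU(2) monopoles}
Fix smooth unitary connections on $\det W^+$ and $\det E$, a smooth
automorphism $\tau$ of $\Lambda^+$, a smooth complex one-form $\vartheta$, and
an integer $k\ge4$. Put $\fg_E=\mathfrak{su}(E)$ and $V^\pm=W^\pm\otimes E$. A
\emph{pair} $c=(A,\Phi)$ consists of an $L^2_k$ connection on $\fg_E$ and an
$L^2_k$ section of $V^+$. The quotient by the group $\sG_E$ of $L^2_{k+1}$
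unitary gauge transformations of determinant one is $\sC(\ft)$. The circle acts
by multiplication on spinors. A connection is irreducible if its stabilizer
is $\{\pm1\}$. Pairs with $\Phi\not\equiv0$ have trivial stabilizer, and
$\sC^0(\ft)$ is a Hilbert manifold with Coulomb slices as charts.

Let $D_A:\Gamma(V^+)\to\Gamma(V^-)$ be the Dirac operator plus
$\rho(\vartheta)$. The monopole map is
\[
\fS(A,\Phi)=\bigl(F_A^+-\tau\rho^{-1}(\Phi\otimes\Phi^*)_{00},\ D_A\Phi\bigr),
\]
where the subscript denotes the part that is trace-free in both factors.
Thus $\fS(c+b)=\fS(c)+L_cb+q(b,b)$ for a fixed, pointwise, symmetric bilinear
map $q$. The linearization and its adjoint have the form
\begin{equation}\label{eq:L}
\begin{aligned}
L_c(a,\phi)&=(d_A^+a+S\phi,\ D_A\phi+Ta),\\
L_c^*(v,\psi)&=(d_A^*v+T^*\psi,\ D_A^*\psi+S^*v),
\end{aligned}
\end{equation}
where $S$ and $T$ are bundle maps depending real-linearly on $\Phi$, so that
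$|S|+|T|\le C|\Phi|$. Gauge equivariance of $\fS$ gives
\begin{equation}\label{eq:gauge}
L_c(-d_A\zeta,\zeta\Phi)=\zeta\cdot\fS(c),\qquad\zeta\in\Gamma(\fg_E).
\end{equation}
The Bochner formulas \cite[Chapter 6]{FU}, \cite[Lemma 4.1]{FL1} read
\begin{align}
2d_A^+d_A^*&=\cov_A^*\cov_A+O(1+|F_A^+|)&&\text{on }\Lambda^+\otimes\fg_E,
\label{eq:B1}\\
D_A^*D_A&=\cov_A^*\cov_A+O(1+|F_A^+|)&&\text{on }V^+,\text{ if }\vartheta=0,
\label{eq:B2}\\
2d_A^*d_A^++d_Ad_A^*&=\cov_A^*\cov_A+O(1+|F_A|)&&\text{on }\Lambda^1\otimes\fg_E,
\label{eq:B3}
\end{align}
with remainders of order zero.

\subsection{Norms}
We write $\|\cdot\|_p$ for the $L^p$ norm, $(\cdot,\cdot)$ for the real $L^2$
inner product, and $\nA{w}^2=\|w\|_2^2+\|\cov_Aw\|_2^2$. Let $G_y$ be the
Green's function of the scalar operator $d^*d+1$ with pole at $y$. With
$r=\dist(\cdot,y)$, one has $C^{-1}r^{-2}\le G_y\le Cr^{-2}$ and
$|dG_y|\le Cr^{-3}$. Define
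\begin{equation}\label{eq:Y}
\|h\|_\sharp=\sup_{y\in X}\int_XG_y|h|,\qquad
\|(\xi,\varphi)\|_Y=\|\xi\|_\sharp+\|\xi\|_2+\|\varphi\|_2,
\end{equation}
where $(\xi,\varphi)$ is a section of $(\Lambda^+\otimes\fg_E)\oplus V^-$. The
second norm is equivalent to the $L^{\sharp,2;2}$ norm of \cite{FL3}.
H\"older's inequality, and the Sobolev and Hardy inequalities applied to the
function $|w|$, give
\begin{equation}\label{eq:Sob}
\|h\|_\sharp\le C\|h\|_4,\qquad
\|w\|_4^2+\bigl\||w|^2\bigr\|_\sharp\le C\nA{w}^2,
\end{equation}
with $C$ independent of $A$. In particular,
\begin{equation}\label{eq:quad}
\|q(b,b')\|_Y\le C\nA{b}\nA{b'}.
\end{equation}

\begin{lem}\label{lem:form}
If $h\ge0$ is a smooth function and $f\in L^2_1(X)$, then
$\int hf^2\le\|h\|_\sharp\|f\|_{L^2_1}^2$.
\end{lem}

\begin{proof}
We may assume $h\not\equiv0$. Then $w=(d^*d+1)^{-1}h$ is smooth,
$0<w\le\|h\|_\sharp$, and
\[
\int\frac{hf^2}{w}=\int\Bigl(\bigl\langle dw,d(f^2/w)\bigr\rangle+f^2\Bigr)
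=\int\Bigl(|df|^2-\Bigl|df-\frac{f\,dw}{w}\Bigr|^2+f^2\Bigr).\qedhere
\]
\end{proof}

\subsection{Background pairs}\label{subsec:background}
Let $j\ge k$. The operator $\Delta_c:L^2_{j+1}\to L^2_{j-1}$ depends
polynomially on $c\in L^2_j$. Where $\mu$ is not an eigenvalue, the projection
\[
\Pi_{c,\mu}=\frac1{2\pi i}\oint_{|\zeta|=\mu}(\zeta-\Delta_c)^{-1}d\zeta
\ :\ L^2_{j-1}\to L^2_{j+1}
\]
therefore depends smoothly on $c\in L^2_j$.

\begin{lem}\label{lem:background}
For small $\eps$, the set $\sU_\eps$ is a finite-dimensional submanifold of
$\sC^0(\ft_\ell)$. It is locally represented by smooth families of smooth pairs.
\end{lem}

\begin{proof}
The map $c\mapsto\Pi_{c,\mu}^\perp\fS(c)$ is an equivariant section of the
bundle with fibers $\Ker\Pi_{c,\mu}$. At a point of $\sU_\eps$ its derivative
differs from the surjection $\Pi_{c,\mu}^\perp L_c$ by a compact operator of
norm $O(\eps)$. Since $\bar\sU$ is compact, for small $\eps$ the derivative is
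always surjective, and it is Fredholm on a slice. This proves the first claim.

Locally, put the family in Coulomb gauge relative to a nearby smooth pair
$c_*$, and write $c=c_*+b$. The gauge condition and the equation
\[
L_{c_*}b=\Pi_{c,\mu}\fS(c)-\fS(c_*)-q(b,b)
\]
form a first-order elliptic system. If the family is smooth with values in
$L^2_j$, so is the right-hand side. The family is then smooth with values in
$L^2_{j+1}$, and the second claim follows by induction.
\end{proof}

For generic parameters, $L_{c_0}$ is surjective along $M^{*,0}(\ft_\ell)$
\cite{FeehanGeneric}. In a slice, the tangent spaces of $M^{*,0}(\ft_\ell)$ and
$\sU_\eps$ are then $\Ker L_{c_0}$ and $L_{c_0}^{-1}(\Ran\Pi_{c_0,\mu})$. So the
codimension is $N(c_0,\mu)$, as stated in Remark \ref{rmk:compare}. We make no
other use of genericity.

Smooth gauge transformations are dense in $\sG_{E_\ell}$. Hence every
sequence in $\sU_\eps$ has a subsequence with smooth representatives converging
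in $L^2_k$, and all points of $\sU_\eps$ have smooth representatives in one
$L^2_k$-bounded set. From now on a \emph{background} is a smooth pair
$c_0=(A_0,\Phi_0)$ in a fixed $L^2_k$-bounded set. Constants $C$, and the
smallness required of $\la_0$, may depend on that set, on $\ell$ and $\mu$, and
on the fixed geometric data. They never depend on the instantons, the gluing
points, or the scales.

\section{Splicing}\label{sec:splice}
This section recalls the construction of \cite[\S3]{FL3}.

\subsection{Gluing data}
Let $\Sigma$ correspond to the partition $\ell=\kappa_1+\dots+\kappa_m$. An
anti-self-dual $\SO(3)$ connection of charge $\kappa_i$ on
$S^4=\RR^4\cup\{\infty\}$ has energy $\int|F|^2=8\pi^2\kappa_i$. It is
\emph{centered} if $\int y|F|^2\,d^4y=0$ and
$\int|y|^2|F|^2\,d^4y=8\pi^2\kappa_i$, in which case
\begin{equation}\label{eq:Cheb}
\int_{|y|\ge r}|F|^2\le8\pi^2\kappa_ir^{-2}.
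\end{equation}
Let $M_{\kappa_i}^{\diamond}$ be the moduli space of centered anti-self-dual
connections framed at $\infty$. It is a smooth manifold, locally represented by
smooth families of smooth connections \cite[Chapters 3, 4]{DK}. The group
$\SO(3)$ acts on the frame and $\SO(4)$ acts by rotation. Put
\[
\bZ(\Sigma,\la_0)=\prod_{i=1}^m\bigl(M_{\kappa_i}^{\diamond}\times(0,\la_0)\bigr),
\qquad
\bG(\Sigma)=(\SO(3)\times\SO(4))^m\rtimes\mathrm{S}_\Sigma,
\]
where $\mathrm{S}_\Sigma$ is the group of permutations preserving the
multiplicities $\kappa_i$.

Let $\bFr$ be the set of gauge-equivalence classes of tuples
$(c_0,(x_i,p_i,e_i)_{i=1}^m)$. Here $[c_0]\in\sU_\eps$, the points $x_i\in X$ are
distinct, and $p_i$, $e_i$ are oriented orthonormal frames of $\fg_{E_\ell}$ and
$TX$ at $x_i$. Since $c_0$ has trivial stabilizer,
$\bFr\to\sU_\eps\times\Sigma$ is a smooth principal $\bG(\Sigma)$-bundle. The
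circle acts through $\Phi_0$. The open subset $\bGl^+\subset\bGl$ is defined by
the following condition on the scales $\la_i\in(0,\la_0)$:
\begin{equation}\label{eq:sep}
8\sqrt{\la_i}+8\sqrt{\la_j}<\dist(x_i,x_j),\qquad i\ne j.
\end{equation}
We write $\la=\max_i\la_i$ and $r_i=\dist(\cdot,x_i)$.

\subsection{Spliced pairs}
Use $e_i$ to define geodesic normal coordinates $x$ about $x_i$. Trivialize
$\fg_{E_\ell}$ there by radial parallel transport of $p_i$, and write
$A_0=\Gamma+\alpha_{0,i}$, with $\Gamma$ the product connection. Take the
connection form of the $i$th instanton on $S^4\setminus\{0\}$ in the radial gauge
given by its frame at $\infty$. Let $\alpha_i$ be the pullback of this form by
$y=x/\la_i$, and let $F_i$ be its curvature.

Fix a smooth function $\beta:\RR\to[0,1]$ that vanishes on $(-\infty,1/2]$ and
equals $1$ on $[1,\infty)$. On the disjoint punctured balls
$0<r_i<4\sqrt{\la_i}$ put
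\[
A=\Gamma+\beta\Bigl(\frac{r_i}{4\sqrt{\la_i}}\Bigr)\alpha_{0,i}
+\theta_i\alpha_i,\qquad
\theta_i=1-\beta\Bigl(\frac{2r_i}{\sqrt{\la_i}}\Bigr),
\]
and put $A=A_0$ outside these balls. Set
\[
\Phi=\beta_0\Phi_0,\qquad
\beta_0=\prod_{i=1}^m\beta\Bigl(\frac{r_i}{8\la_i^{1/3}}\Bigr).
\]
Then $\Phi$ is supported in the set
\[
U=\{r_i\ge4\la_i^{1/3}\text{ for all }i\},
\]
on which $A=A_0$.

Near $x_i$ the connection $A$ is the rescaled instanton. So it extends smoothly
when the bundle is extended across $x_i$ by the instanton's bundle. This
preserves the determinant of $E_\ell$ and raises $c_2$ by $\kappa_i$. The
\emph{spliced pair} $c=(A,\Phi)$ is thus a smooth pair on a bundle isomorphic to
$E$, which we identify with $E_\ell$ away from the points $x_i$. The construction
is natural with respect to gauge transformations, $\bG(\Sigma)$, and $S^1$. It
gives an $S^1$-equivariant map $\bGl^+\to\sC(\ft)$, $z\mapsto[c]$. By Lemma
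\ref{lem:background}, this map is locally represented by smooth families of
smooth pairs on $E$.

\section{Estimates for spliced pairs}\label{sec:approx}
We need two facts about instantons. Both hold uniformly over the moduli space.

\begin{lem}\label{lem:instanton}
Let $F$ be the curvature of an anti-self-dual connection on $S^4$ of charge at
most $\ell$. There are constants $C$ and $R$, depending only on $\ell$, such that
the following hold for the Euclidean metric on $\RR^4$.
\begin{enumerate}
\item If the connection is centered and $\alpha$ is its form in radial gauge
from $\infty$, then $|F|\le C|y|^{-4}$ and $|\alpha|\le C|y|^{-3}$ for $|y|\ge R$.
\item If $\theta:\RR^4\to[0,1]$ is smooth with compact support, then
\[
\|d(\theta|F|^{1/2})\|_2^2\le C(1+\|d\theta\|_4^2).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) Uhlenbeck's estimate \cite[Theorem 3.5]{Uhl} states that a Yang--Mills
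connection on a ball $B_{2r}\subset\RR^4$, with energy below a universal
constant, obeys $\sup_{B_r}|F|\le Cr^{-2}\|F\|_{L^2(B_{2r})}$. Use the conformal
coordinate $y'=y/|y|^2$. By \eqref{eq:Cheb}, the estimate applies with $r=1/R$
for a large fixed $R$. So in this coordinate $|F|\le C$ for $|y'|\le1/R$, and
hence $|\alpha|\le C|y'|$ in radial gauge. Now return to the coordinate $y$.

(2) The Bochner formula gives $|\cov^*\cov F|\le C|F|^2$. We also have the
refined Kato inequality $|d|F||^2\le\frac23|\cov F|^2$ where $F\neq0$
\cite[Lemma 3.1]{Rade}. Indeed, the exterior product
$\sigma:\Lambda^1\otimes\Lambda^-\to\Lambda^3$ kills $\cov F$ and satisfies
$\sigma\sigma^*=\frac32$. For a unit covector $\xi$ one has
$|\sigma(\xi\otimes F)|^2=\frac12|F|^2$, so the component of $\xi\otimes F$ in
$\Ker\sigma$ has squared length $\frac23|F|^2$. Pairing with $\cov F$ gives the
inequality.

For $\delta>0$ put $h=|F|^2+\delta^4$. Then $d^*dh\le C|F|^3-2|\cov F|^2$ and
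$|dh|^2\le\frac83h|\cov F|^2$. The gradient terms cancel in
\[
d^*d\,h^{1/4}=\tfrac14h^{-3/4}d^*dh+\tfrac3{16}h^{-7/4}|dh|^2\le C|F|^{3/2}.
\]
The function $w=h^{1/4}-\delta$ obeys $0\le w\le|F|^{1/2}$. Therefore
\[
\|d(\theta w)\|_2^2=\int\theta^2w\,d^*dw+\int|d\theta|^2w^2
\le C\|F\|_2^2+\|d\theta\|_4^2\|F\|_2.
\]
Let $\delta\to0$.
\end{proof}

\begin{prop}\label{prop:splice}
For small $\la_0$, every spliced pair $c=(A,\Phi)$ has the following properties.
There is a function $f$ on $X$ with
\begin{equation}\label{eq:f}
\|f\|_{L^2_1}\le C,\qquad |F_A|\le C(1+f^2),\qquad |F_A^+|\le C(1+\la f^2).
\end{equation}
Moreover $\|\Phi\|_\infty+\|D_A\Phi\|_4\le C$, and
\begin{gather}
|A-A_0|\le C\la_i^2r_i^{-3}\quad\text{for }R\la_i\le r_i\le4\sqrt{\la_i},
\label{eq:neck}\\
\|\fS(c)\|_Y\le\|\fS(c_0)\|_Y+C\la^{1/3}.\label{eq:error}
\end{gather}
\end{prop}

\begin{proof}
We have $|F_{A_0}|\le C$ and $|\alpha_{0,i}|\le Cr_i$. Lemma
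\ref{lem:instanton}(1) gives $|\alpha_i|\le C\la_i^2r_i^{-3}$ and
$|F_i|\le C\la_i^2r_i^{-4}$ for $r_i\ge R\la_i$. This proves \eqref{eq:neck}.

On the annulus $\sqrt{\la_i}/4\le r_i\le4\sqrt{\la_i}$, both forms are
$O(\la_i^{1/2})$, their curvatures are bounded, and the cutoff functions have
gradient $O(\la_i^{-1/2})$. So $|F_A|\le C$ outside the balls
$r_i\le\sqrt{\la_i}/4$. On these balls $F_A=F_i$. There the metric differs from
the Euclidean one by $O(r_i^2)$, so $|F_A^+|\le C\la|F_i|$. Hence \eqref{eq:f}
holds with $f=\sum_i\theta_i|F_i|^{1/2}$, by Lemma \ref{lem:instanton}(2).

Next, $D_A\Phi=\beta_0D_{A_0}\Phi_0+\rho(d\beta_0)\Phi_0$, where
$\|d\beta_0\|_4\le C$ and $\|d\beta_0\|_2\le C\la^{1/3}$. This bounds
$\|D_A\Phi\|_4$ and the spinor component in \eqref{eq:error}. The first
component of $\fS(c)$ equals that of $\fS(c_0)$ outside the balls
$r_i\le8\la_i^{1/3}$. These balls have volume $O(\la^{4/3})$, and on them the
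component is $O(1+\la f^2)$. Now \eqref{eq:Sob} gives \eqref{eq:error}.
\end{proof}

\section{Global, uniform estimates for the linearization}\label{sec:global}
In this section we bound the partial right inverse of $L_c$ at a spliced pair
$c$. We begin with the two components whose Bochner formulas are favorable. By
\eqref{eq:f} and \eqref{eq:Sob}, we have $\int\la f^2|w|^2\le C\la\nA{w}^2$. For
small $\la_0$, integration of \eqref{eq:B1} and \eqref{eq:B2} therefore gives
\begin{equation}\label{eq:good}
\nA{v}\le C(\|d_A^*v\|_2+\|v\|_2),\qquad
\nA{\phi}\le C(\|D_A\phi\|_2+\|\phi\|_2)
\end{equation}
for sections $v$ of $\Lambda^+\otimes\fg_E$ and $\phi$ of $V^+$. The bounded
term $\rho(\vartheta)$ only changes the constant.

\subsection{Negative spinors}

\begin{lem}\label{lem:psi}
For small $\la_0$, every smooth section $\psi$ of $V^-$ satisfies
\[
\|\psi\|_{L^8(U)}\le C(\|D_A^*\psi\|_4+\|\psi\|_2).
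\]
\end{lem}

\begin{proof}
Let $I$ be the integral operator on functions with kernel $\dist(x,y)^{-3}$. The
kernel of $I^2$ is $O(\dist^{-2})$. By Young's inequality, $I:L^4\to L^8$ and
$I^2:L^2\to L^8$ are bounded.

Fix a smooth connection $A_*$ on $\fg_{E_\ell}$. A parametrix for $D_{A_*}^*$ has
order $-1$, so its kernel is $O(\dist^{-3})$ \cite[Chapter 7, \S\S2, 4]{Taylor}.
Since $|A_0-A_*|\le C$, every smooth section $\varphi$ of $W^-\otimes E_\ell$
obeys $|\varphi|\le CI(|D_{A_0}^*\varphi|+|\varphi|)$. Substituting this
inequality into itself once gives
\begin{equation}\label{eq:param}
|\varphi|\le CI|D_{A_0}^*\varphi|+CI^2|\varphi|.
\end{equation}

Take $\varphi=\theta\psi$, where $\theta=\prod_i\beta(r_i/(2R\la_i))$ equals $1$
on $U$. Then
\[
D_{A_0}^*\varphi=\theta D_A^*\psi+\sum_i\eta_i,
\]
where $\eta_i$ is supported in the annulus $R\la_i\le r_i\le4\sqrt{\la_i}$ and is
bounded there by $C(|d\theta|+|A-A_0|)|\psi|$. By \eqref{eq:neck}, this is at
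most $C\la_i^2r_i^{-3}|\psi|$. The Cauchy--Schwarz inequality gives
$\|\eta_i\|_1\le C\la_i\|\psi\|_2$. The annulus is at distance at least
$\la_i^{1/3}$ from $U$, so on $U$ we have
\[
I|\eta_i|\le\la_i^{-1}\|\eta_i\|_1\le C\|\psi\|_2.
\]
The lemma now follows from \eqref{eq:param}.
\end{proof}

\subsection{The main estimate}
The next result corresponds to \cite[Theorem 9.2]{FL3}.

\begin{thm}\label{thm:linear}
For small $\la_0$, every spliced pair $c$ and every smooth $u$ satisfy
\[
\nA{L_c^*u}\le C(\|\Delta_cu\|_Y+\|u\|_2).
\]
\end{thm}

\begin{proof}
Write $u=(v,\psi)$ and $L_c^*u=(a,\phi)$, and normalize so that
$\|\Delta_cu\|_Y+\|u\|_2=1$.

\emph{Step 1: the spinors.} We have $\|(a,\phi)\|_2^2=(\Delta_cu,u)\le1$. By
\eqref{eq:L}, both $d_A^*v$ and $D_A\phi$ are then bounded in $L^2$. So
\eqref{eq:good} gives
\[
\nA{v}+\nA{\phi}\le C.
\]
Hence $D_A^*\psi=\phi-S^*v$ is bounded in $L^4$, and Lemma \ref{lem:psi} applies.
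Recall that $T$ is supported in $U$ and that $d_A^+a+S\phi$ is the first
component of $\Delta_cu$. We conclude that
\begin{equation}\label{eq:step1}
\|\psi\|_{L^8(U)}+\|T^*\psi\|_8+\|d_A^+a\|_\sharp+\|d_A^+a\|_2\le C.
\end{equation}

\emph{Step 2: the self-dual form.} Since $d_A^*v=a-T^*\psi$, formulas
\eqref{eq:B1} and \eqref{eq:f} give
\[
(d^*d+1)|v|^2+2|\cov_Av|^2\le
4\langle d_A^+a-d_A^+(T^*\psi),v\rangle+C(1+\la f^2)|v|^2.
\]
Multiply by $G_y$ and integrate. In the term containing $\psi$, integrate by
parts. The result is
\begin{align*}
|v(y)|^2+2\int G_y|\cov_Av|^2
&\le C\int G_y\bigl(|d_A^+a|+|v|+\la f^2|v|\bigr)|v|\\
&\quad+C\int|T^*\psi|\bigl(|dG_y||v|+G_y|\cov_Av|\bigr).
\end{align*}
Put $K^2=\|v\|_\infty^2+\||\cov_Av|^2\|_\sharp$. By \eqref{eq:Sob} and
\eqref{eq:step1}, the first integral on the right is at most $CK+C\la K^2$. The
second is at most
\[
\Bigl(\|T^*\psi\|_8\|dG_y\|_{8/7}+\bigl\||T^*\psi|^2\bigr\|_\sharp^{1/2}\Bigr)K\le CK.
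\]
Taking suprema over $y$, we get $K^2\le CK+C\la K^2$. So $K\le C$ for small
$\la_0$, and therefore
\begin{equation}\label{eq:step2}
\|v\|_\infty+\bigl\||a|^2\bigr\|_\sharp\le C.
\end{equation}

\emph{Step 3: the one-form.} Pairing \eqref{eq:gauge} with $u$ gives
$(\zeta,d_A^*a)=(\zeta\Phi,\phi)-(\zeta\cdot\fS(c),u)$ for all $\zeta$. Hence
\[
|d_A^*a|\le C\bigl(|\phi|+(1+|F_A^+|)|v|+|D_A\Phi||\psi|\bigr).
\]
Here $F_A^+$ is bounded in $L^2$, while $D_A\Phi$ is bounded in $L^4$ and
supported in $U$. So $\|d_A^*a\|_2\le C$, by \eqref{eq:step1} and
\eqref{eq:step2}. Finally, \eqref{eq:B3} and \eqref{eq:f} give
\[
\|\cov_Aa\|_2^2\le2\|d_A^+a\|_2^2+\|d_A^*a\|_2^2+C\|a\|_2^2+C\int f^2|a|^2.
\]
By Lemma \ref{lem:form}, the last integral is at most
$\||a|^2\|_\sharp\|f\|_{L^2_1}^2\le C$.
\end{proof}

Define $P_c=L_c^*(\Delta_c+\Pi_{c,\mu})^{-1}\Pi_{c,\mu}^\perp$, so that
$L_cP_c=\Pi_{c,\mu}^\perp$.

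\begin{cor}\label{cor:inverse}
For small $\la_0$, every $s>0$, and every smooth $w$,
\[
\nA{L_c^*\Pi_{c,s}w}\le C_s\|w\|_2,\qquad \nA{P_cw}\le C\|w\|_Y.
\]
\end{cor}

\begin{proof}
If $u=(v,\psi)\in\Ran\Pi_{c,s}$, then $\|d_A^*v\|_2\le(\sqrt s+C)\|u\|_2$. So
\eqref{eq:good} and \eqref{eq:Sob} give $\|u\|_Y\le C_s\|u\|_2$. Since $\Delta_c$
preserves $\Ran\Pi_{c,s}$, the first bound follows from Theorem \ref{thm:linear}.
For the second, apply the theorem to
$u=(\Delta_c+\Pi_{c,\mu})^{-1}\Pi_{c,\mu}^\perp w$. Here
$\|u\|_2\le\mu^{-1}\|w\|_2$ and
$\|\Delta_cu\|_Y\le\|w\|_Y+\|\Pi_{c,\mu}w\|_Y\le C\|w\|_Y$.
\end{proof}

\section{Counting the small eigenvalues}\label{sec:eigen}
We now compute the rank of the obstruction bundle.

\begin{thm}\label{thm:count}
Let $c^n=(A^n,\Phi^n)$ be spliced pairs whose scales tend to zero and whose
backgrounds converge in $L^2_k$ to $c^\infty=(A^\infty,\Phi^\infty)$. If $s>0$ is
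not an eigenvalue of $\Delta_{c^\infty}$, then
$N(c^n,s)=N(c^\infty,s)+2\ell$ for all large $n$.
\end{thm}

\begin{cor}\label{cor:count}
For small $\la_0$, if $c$ is a spliced pair with background
$[c_0]\in\sU_\eps$, then $\mu$ is not an eigenvalue of $\Delta_c$, and
$N(c,\mu)=N(c_0,\mu)+2\ell$.
\end{cor}

\begin{proof}
Otherwise there is a sequence of counterexamples as in Theorem \ref{thm:count},
with $[c^\infty]\in\bar\sU$. Choose $0<\mu_-<\mu<\mu_+$ so that $[\mu_-,\mu_+]$
contains no eigenvalue of $\Delta_{c^\infty}$. Apply the theorem with $s=\mu_\pm$.
Since $N(\cdot,\mu)$ is constant near $c^\infty$, we get a contradiction.
\end{proof}

We use an elementary observation about finite-rank orthogonal projections $Q_n$
that converge strongly to a finite-rank projection $Q$. Put
$W_n=\Ran Q_n\cap\Ker Q$, and call $\dim W_n$ the \emph{excess}. Then:
\begin{enumerate}
\item[(a)] The excess equals $\rank Q_n-\rank Q$ for large $n$.
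\item[(b)] If $u_n\perp W_n$ and $u_n\to0$ weakly, then $Q_nu_n\to0$ in norm.
\item[(c)] Unit vectors $u_n\in W_n$ converge weakly to zero.
\end{enumerate}
Indeed, the orthogonal complement of $W_n$ in $\Ran Q_n$ is $Q_n(\Ran Q)$, which
is spanned by vectors converging to an orthonormal basis of $\Ran Q$. This gives
(a) and (b). For (c), note that $(u_n,w)=(u_n,(Q_n-Q)w)$.

\begin{proof}[Proof of Theorem \ref{thm:count}]
It suffices to treat subsequences along which the gluing points converge. Let
$\bx$ be the finite set of their limits. Each spliced bundle equals $E_\ell$ off a
finite set, so all the $L^2$ spaces are identified with those of $E_\ell$. On any
compact subset of $X\setminus\bx$, the pair $c^n$ eventually equals its
background. We abbreviate $L_n=L_{c^n}$ and $\Pi_{n,s}=\Pi_{c^n,s}$ for
$n\le\infty$. A hat denotes the same object for the pair $(A^n,0)$. Equalities
between excesses are asserted for large $n$.

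\emph{Step 1: the projections converge strongly.} Put
\begin{equation}\label{eq:H}
H_n=\begin{pmatrix}0&L_n^*\\ L_n&0\end{pmatrix},\qquad n\le\infty.
\end{equation}
A symmetric first-order differential operator on a closed manifold is essentially
self-adjoint on smooth sections \cite{Chernoff}, as is any bounded symmetric
perturbation of it. So we may regard $H_n$ as self-adjoint. Smooth sections $w$
vanishing near $\bx$ form a core for $H_\infty$, since a cutoff at radius $r$ has
gradient $O(r)$ in $L^2$. For such $w$,
\[
(H_n\pm i)^{-1}(H_\infty\pm i)w-w=(H_n\pm i)^{-1}(H_\infty-H_n)w\to0.
\]
Hence the resolvents converge strongly. This implies strong convergence of the
spectral projections for any bounded open interval whose endpoints are not
eigenvalues of the limit \cite[Theorem VIII.24(b)]{RS}. Since
$H_n^2=L_n^*L_n\oplus L_nL_n^*$, the interval $(-\sqrt s,\sqrt s)$ gives
$\Pi_{n,s}\to\Pi_{\infty,s}$ strongly, and likewise for $L_n^*L_n$. Let $W_n(s)$
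and $e_n(s)$ be the space $W_n$ and the excess for $\Pi_{n,s}$. By (a), we must
show that $e_n(s)=2\ell$.

\emph{Step 2: the excess does not depend on $s$.} First note that
\begin{equation}\label{eq:Rellich}
\text{if }\|w_n\|_{L^2_{1,A^n}}\le C\text{ and }w_n\to0\text{ weakly in }L^2,
\text{ then }\|w_n\|_2\to0.
\end{equation}
This follows from Rellich's theorem away from $\bx$, and from the uniform $L^4$
bound near $\bx$.

Suppose that $0<s<t$ and that neither is an eigenvalue of $\Delta_{c^\infty}$. The
excess of $\Pi_{n,t}-\Pi_{n,s}$ is $e_n(t)-e_n(s)$. If it is positive infinitely
often, then (c) gives unit vectors $u_n\in\Ran(\Pi_{n,t}-\Pi_{n,s})$ converging
weakly to zero. By Corollary \ref{cor:inverse}, $L_n^*u_n$ is bounded in
$L^2_{1,A^n}$. Pairing with smooth sections that vanish near $\bx$ shows that it
converges weakly to zero. So $\|L_n^*u_n\|_2\to0$ by \eqref{eq:Rellich}, whereas
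$\|L_n^*u_n\|_2^2\ge s$. Hence $e_n(s)=e_n(t)$. We may therefore assume from now
on that $s$ and $t$ are eigenvalues of neither $\Delta_{c^\infty}$ nor
$\Delta_{(A^\infty,0)}$.

\emph{Step 3: the excess is $2\ell$ when the spinor is zero.} We have
$\hat L_n=d_{A^n}^+\oplus D_{A^n}$. By Step 1, the projections below $s$ converge
strongly for each of $d_{A^n}^+d_{A^n}^*$, $D_{A^n}^*D_{A^n}$, and
$D_{A^n}D_{A^n}^*$. For the first two operators, unit vectors in the range are
bounded in $L^2_{1,A^n}$ by \eqref{eq:good}. So their excess is zero, by (c) and
\eqref{eq:Rellich}. The operators $D_A^*D_A$ and $D_AD_A^*$ have the same nonzero
eigenvalues, with multiplicity. Hence $\hat e_n(s)$ is the real index of
$D_{A^\infty}$ minus that of $D_{A^n}$. By the Atiyah--Singer theorem, the complex
index of $D_A$ is $-c_2(E)$ plus a number depending only on $X$, $c_1(W^+)$, and
$c_1(E)$. Thus $\hat e_n(s)=2\ell$.

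\emph{Step 4: the excess does not depend on the spinor.} By \eqref{eq:L}, the
operators $L_n^*-\hat L_n^*$ are bounded on $L^2$ by a constant $C_0$. Choose
$t>(\sqrt s+C_0)^2$. Suppose that $e_n(s)>\hat e_n(t)$ infinitely often. Then there
are unit vectors $u_n\in W_n(s)$ orthogonal to $\hat W_n(t)$. By (c) and (b),
$\hat\Pi_{n,t}u_n\to0$. This contradicts
\[
t\,\|\hat\Pi_{n,t}^\perp u_n\|_2^2\le\|\hat L_n^*u_n\|_2^2\le(\sqrt s+C_0)^2.
\]
So $e_n(s)\le\hat e_n(t)$. The same argument with the two roles exchanged gives
$\hat e_n(s)\le e_n(t)$. By Steps 2 and 3,
\[
2\ell=\hat e_n(s)\le e_n(t)=e_n(s)\le\hat e_n(t)=2\ell.\qedhere
\]
\end{proof}

\section{Solution of the extended monopole equation}\label{sec:exist}
In this section $c$ is the spliced pair of a point $z\in\bGl^+$. We put
$\delta=\|\fS(c_0)\|_Y+\la^{1/3}$, which is less than $\eps+\la_0^{1/3}$.

\subsection{Existence, regularity, and smooth dependence}

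\begin{prop}\label{prop:solve}
There is a constant $r>0$ such that, for small $\eps$ and $\la_0$, equation
\eqref{eq:ext} has a unique solution with $\nA{b}\le r$. The solution is smooth and
satisfies $\nA{b}\le C\delta$. It depends smoothly on $z$, with values in $L^2_k$.
\end{prop}

\begin{proof}
Equation \eqref{eq:ext} is equivalent to
\begin{equation}\label{eq:fixed}
b=-P_c\bigl(\fS(c)+q(b,b)\bigr).
\end{equation}
By Corollary \ref{cor:inverse}, \eqref{eq:error}, and \eqref{eq:quad}, there is a
constant $C_1$ with
\[
\nA{P_c\fS(c)}\le C_1\delta,\qquad\nA{P_cq(b,b')}\le C_1\nA{b}\nA{b'}.
\]
The second bound extends from smooth sections to $L^2_1$ by density. Take
$r=1/(4C_1)$ and require $C_1\delta\le r/4$. The right-hand side of
\eqref{eq:fixed} then maps the closed ball of radius $r$ into itself with Lipschitz
constant $1/2$. Its unique fixed point has norm at most $2C_1\delta\le r/2$.

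For regularity, fix $z$. The operator $P_c$ is pseudodifferential of order $-1$, so
it maps $L^p_j$ to $L^p_{j+1}$ for $1<p<\infty$. Write $b=b_1+b_2$, with $b_1$
smooth and $\|b_2\|_4$ small. Since $L^2_1\subset L^4$ and $L^3_1\subset L^{12}$, we
can arrange that $P_cq(b_2,\cdot)$ has norm less than one on both $L^4$ and
$L^{12}$. Now
\[
b+P_cq(b_2,b)=-P_c\bigl(\fS(c)+q(b_1,b)\bigr)\in L^4_1\subset L^{12},
\]
so $b\in L^{12}$. Then \eqref{eq:fixed} gives $b\in L^6_1$. Each $L^6_j$ with $j\ge1$
is an algebra, so iteration shows that $b$ is smooth.

By Corollary \ref{cor:count} and \S\ref{subsec:background}, the operator
$P_c:L^2_{k-1}\to L^2_k$ varies smoothly in a local family of spliced pairs. The
linearization of \eqref{eq:fixed} in $b$ is $1+2P_cq(b,\cdot)$. On $L^2_k$ this is
the identity plus a compact operator. It is injective, because $2P_cq(b,\cdot)$ has
norm at most $1/2$ on $L^2_{1,A}$. The implicit function theorem gives a smooth
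local family of solutions through $b$. Near $z$ they have norm less than $r$, so
they are the solutions already found.
\end{proof}

\subsection{Irreducibility and nonvanishing of the spinor}
Write $b=(a,\phi)$ for the solution of Proposition \ref{prop:solve}.

\begin{lem}\label{lem:irred}
For small $\eps$ and $\la_0$, the connection $A+a$ is irreducible.
\end{lem}

\begin{proof}
Otherwise $\fg_E$ has a parallel unit section $\zeta$, and
$F_{A+a}=\omega\otimes\zeta$ for a closed real two-form $\omega$. We have
$\|F_{A+a}-F_A\|_2\le C\delta$. So by \eqref{eq:f}, $\|\omega\|_2\le C$, and
$\omega^+$ is the sum of a uniformly bounded form and a form of $L^2$ norm
$O(\delta)$. Since $d^*\omega=2d^*\omega^+$, Hodge theory gives
$\omega=\omega_h+2\mathsf{G}dd^*\omega^+$, where $\omega_h$ is harmonic and
$\mathsf G$ is the Green's operator on forms. The operator $\mathsf Gdd^*$ has order
zero, so it is bounded on $L^2$ and $L^4$. On the ball
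$B=\{r_1\le\sqrt{\la_1}/4\}$ we therefore have
\[
\|F_A\|_{L^2(B)}\le\|\omega\|_{L^2(B)}+C\delta\le C\vol(B)^{1/4}+C\delta.
\]
For small $\delta$ this is impossible, since by \eqref{eq:Cheb} the ball $B$ carries
almost all the energy of the first instanton.
\end{proof}

The next lemma follows at once from $\|\phi\|_2\le C\delta$ if $\bar\sU$ contains no
zero-section pair. Its proof is needed only in the remaining case.

\begin{lem}\label{lem:nonzero}
For small $\eps$ and $\la_0$, we have $\Phi+\phi\not\equiv0$.
\end{lem}

\begin{proof}
Suppose that $\phi=-\Phi$ along a sequence of gluing data with $\delta\to0$; we omit
the index. Then $\|\Phi_0\|_2\to0$. We may assume that $c_0$ converges in $L^2_k$ to
a monopole $(A^\infty,0)$ representing a point of $\bar\sU$. Thus
$t=\|\Phi_0\|_{L^2_k}$ is positive and tends to zero. By Theorem \ref{thm:count} and
continuity of eigenvalues, there are $0<\mu_-<\mu<\mu_+$ such that eventually the
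Laplacians of $c_0$, $(A_0,0)$, $c$, and $(A,0)$ have no eigenvalue in
$[\mu_-,\mu_+)$. Let $\pi_0$ and $\pi$ be the spectral projections below $\mu$ of
$D_{A_0}D_{A_0}^*$ and $D_AD_A^*$. We show that, up to errors $o(t)$, the spinor
$\Phi$ lies below this gap and $\phi$ lies above it.

The background satisfies $\Pi_{c_0,\mu}^\perp\fS(c_0)=0$, and $\fS(c_0)\to0$ in
$L^2_{k-1}$. Smooth dependence of the projection gives
\[
\Pi_{(A_0,0),\mu}^\perp\fS(c_0)=(\Pi_{c_0,\mu}-\Pi_{(A_0,0),\mu})\fS(c_0)=o(t)
\quad\text{in }L^2_{k-1}.
\]
So $D_{A_0}\Phi_0=\pi_0D_{A_0}\Phi_0+o(t)$ in $L^2_{k-1}$. The first term on the right
has $L^2$ norm at most $\sqrt{\mu_-}\|\Phi_0\|_2$, and $L^2_{k-1}$ norm at most
$C\|\Phi_0\|_2$. The elliptic estimate for $D_{A_0}$ then gives
$t\le C\|\Phi_0\|_2$. Since $1-\beta_0$ and $d\beta_0$ tend to zero in $L^2$, we
obtain
\begin{equation}\label{eq:below}
t\le C\|\Phi\|_2,\qquad\|D_A\Phi\|_2\le\sqrt{\mu_-}\,\|\Phi\|_2+o(t).
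\end{equation}

Next write $b=L_c^*u$ with $u=(v,\psi)$ and $\Pi_{c,\mu}u=0$. Then
$\|u\|_2\le\mu^{-1/2}\|b\|_2\to0$. The operators \eqref{eq:H} for $c$ and $(A,0)$
differ by $O(t)$ in operator norm, and their resolvents are uniformly bounded on the
circle of radius $\sqrt\mu$. Integration over this circle gives
$\|\Pi_{c,\mu}-\Pi_{(A,0),\mu}\|=O(t)$ on $L^2$. Hence $\pi\psi=o(t)$. Also
$D_A^*\psi=\phi-S^*v=-\Phi+o(t)$ in $L^2$. It follows that
$\sqrt{\mu_+}\|\psi\|_2\le\|\Phi\|_2+o(t)$. With \eqref{eq:below}, this yields
\[
\|\Phi\|_2^2=-(\psi,D_A\Phi)+o(t^2)\le\sqrt{\mu_-/\mu_+}\,\|\Phi\|_2^2+o(t^2),
\]
which contradicts $t\le C\|\Phi\|_2$.
\end{proof}

\subsection{Completion of the proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The bundle of gluing data was constructed in \S\ref{sec:splice}. Choose $\eps$ and
$\la_0$ small enough for the preceding results, and let $b$ be the solution given by
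Proposition \ref{prop:solve}. Gauge transformations and the circle preserve equation
\eqref{eq:ext} and the norms. By uniqueness, $b$ is equivariant for both. So
$\bga(z)=[c+b]$ is well defined and $S^1$-equivariant. It is smooth by Proposition
\ref{prop:solve}, and it takes values in $\sC^{*,0}(\ft)$ by Lemmas \ref{lem:irred}
and \ref{lem:nonzero}.

The spliced pair also has $\Phi\not\equiv0$. Otherwise the circle would fix $c$, and
hence $b$, contrary to Lemma \ref{lem:nonzero}. The spaces $\Ran\Pi_{c,\mu}$ form a
smooth $S^1$-equivariant vector bundle over the open subset of $\sC^0(\ft)$ where $\mu$
is not an eigenvalue. By Corollary \ref{cor:count}, the splicing map takes values in
this subset, and the pullback $\Xi$ has rank $2\ell+N(c_0,\mu)$.

Equation \eqref{eq:ext} says that $\bchi(z)=\fS(c+b)$ lies in the fiber of $\Xi$ at
$z$. So $\bchi$ is a smooth, $S^1$-equivariant section of $\Xi$. Where it vanishes,
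$c+b$ is a $\PU(2)$ monopole, and hence $\bga(z)\in M^{*,0}(\ft)$.
\end{proof}

\end{document}
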